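# Sharp Expansions of Worst-Case Performance for Stochastic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the largest and smallest expected cost of a system whose i.i.d. input distribution ranges over a Kullback–Leibler (KL) ball of radius $\eta$. For a finite horizon and a nonzero influence function, these values are the two branches of one convergent power series in $\sqrt\eta$, provided only that the objective is defined on some ball. For a bounded cost and an arbitrary stopping time $\tau$, the baseline condition $E_0\tau^{k/2}<\infty$ gives an expansion with error $o(\eta^{k/2})$, and no weaker condition on the law of $\tau$ does. For unbounded costs and exponentially light horizons we obtain expansions of every order, and show that the resulting series can diverge.

## 1. Introduction

The output of a stochastic model is only as reliable as its input distribution. One way to quantify this dependence is to optimize the output over all input distributions near a baseline. For i.i.d. inputs this optimization is non-convex and infinite-dimensional, which makes approximations for small neighborhoods valuable.

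Lam [11] obtained such an approximation for KL neighborhoods, with two correction terms and error $O(\eta^{3/2})$. His finite horizon theorem requires the cost to be dominated by a sum of exponentially integrable functions of single inputs. His random horizon theorem requires either a bounded horizon, or a bounded cost together with a square integrable horizon that is independent of the inputs. More general stopping times, which include hitting times and regeneration times, were left open there.

This paper treats general stopping times and finds the exact moment that each order of approximation requires. For finite horizons it also removes the domination hypothesis and replaces the approximation by a convergent series.

## 2. Formulation and Highlights

Let $X_1,X_2,\ldots$ be i.i.d. elements of a measurable space, with baseline law $P_0$. Any further randomness is collected in an independent element $U$, whose law is not perturbed. Put $\mathcal F_n=\sigma(U,X_1,\ldots,X_n)$. The *horizon* $\tau\in\{1,2,\ldots,\infty\}$ is a stopping time. The *cost* $h$ is a real $\mathcal F_\tau$-measurable variable, with $h=0$ on $\{\tau=\infty\}$.

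For a probability density $L$ with respect to $P_0$, let $E_L$ denote expectation when the inputs have law $L\,dP_0$. Write
$$Z_n=\prod_{t\le n}L(X_t),\qquad F(L)=E_Lh=E_0[hZ_\tau;\tau<\infty],\qquad D(L)=E_0[L\log L].$$
Let $B(\eta)$ be the set of densities with $D(L)\le\eta$. We record the worst and best cases in a single function of $z=\pm\sqrt\eta$:
$$V(z)=\sup_{L\in B(z^2)}F(L)\quad(z\ge0),\qquad V(z)=\inf_{L\in B(z^2)}F(L)\quad(z\le0).\tag{1}$$
For real $s\ge1$, we say that $V$ has an *expansion of order $s$* if
$$V(z)=\sum_{j=0}^{\lfloor s\rfloor}\zeta_jz^j+o(|z|^s),\qquad z\to0.$$

When the problem is finite and non-degenerate (Assumptions 1 and 2 below), our results are as follows.

| Horizon | Cost | Behavior of $V$ at $0$ |
|---|---|---|
| bounded | arbitrary | convergent power series |
| $E_0[\lvert h\rvert e^{\theta\tau};\tau<\infty]<\infty$ | arbitrary | expansions of all orders, possibly divergent |
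| $E_0\tau^{s/2}<\infty$ | bounded | expansion of order $s$; condition sharp for integer $s$ |

## 3. Main Results

**Assumption 1.** $M:=\sup_{L\in B(\eta_0)}E_L|h|<\infty$ for some $\eta_0>0$.

Define the influence function $g$ and two associated constants by
$$g(x)=\sum_{t\ge1}\big(E_0[h\mid X_t=x]-E_0h\big),\qquad \sigma^2=E_0g^2,\qquad \nu=E_0\Big[h\sum_{t,t'\le\tau,\ t\ne t'}g(X_t)g(X_{t'})\Big].$$
In Theorems 1–3 the series converges in $L^1(P_0)$ and $\sigma<\infty$. This is part of what we prove.

**Assumption 2.** $\sigma>0$.

In these theorems the leading coefficients, up to the order asserted, are finite and have the form found in [11]:
$$\zeta_0=E_0h,\qquad \zeta_1=\sqrt2\,\sigma,\qquad \zeta_2=\frac{\frac13E_0g^3+\nu}{\sigma^2}.\tag{2}$$

### 3.1 Finite Horizon Problems

Let $Q_j(u)=E_0\big[h\sum_{t_1<\cdots<t_j\le\tau}u(X_{t_1})\cdots u(X_{t_j})\big]$. A function $u$ is *centered* if $E_0u=0$.

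**Theorem 1.** *Let $\tau\le T$ for a constant $T$, and let Assumption 1 hold.*

*(a) Under Assumption 2, $V$ is real analytic near $0$. For small $|z|$, each problem in (1) has a unique optimizer.*

*(b) With or without Assumption 2, let $j\ge1$ be the least index for which $Q_j$ does not vanish on all bounded centered functions. Then, as $z\downarrow0$,*
$$V(z)=E_0h+(\sqrt2z)^j\sup\{Q_j(u):E_0u=0,\ \|u\|_2\le1\}+o(z^j).$$
*If there is no such index, $V$ is constant.*

For bounded $\tau$, Assumption 1 only says that $h$ is integrable at every point of some ball. Indeed, if $L_i\in B(\eta_0)$ and $E_{L_i}|h|\ge i2^{iT}$, then $L=\sum_{i\ge1}2^{-i}L_i$ lies in $B(\eta_0)$ and $E_L|h|=\infty$. For example, $h=X_1X_2$ with exponential inputs is covered, although it has no exponential moment.

### 3.2 Random Time Horizon Problems

**Theorem 2.** *Let Assumptions 1 and 2 hold, and suppose $E_0[|h|e^{\theta\tau};\tau<\infty]<\infty$ for some $\theta>0$. Then $V$ has an expansion of every order.*

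**Theorem 3.** *Let $h$ be bounded, let $s\ge1$, and let $\tau$ be any stopping time with $E_0\tau^{s/2}<\infty$. If $s\ge2$, let Assumption 2 hold. Then $V$ has an expansion of order $s$.*

*Moreover, there is an absolute constant $C$ such that, whenever $E_0\tau^{1/2}<\infty$ and $|z|\le1/4$,*
$$\big|V(z)-E_0h-\sqrt2\,\sigma z\big|\le C\sup|h|\;E_0\min\{z^2\tau,\ |z|\sqrt\tau\}.\tag{3}$$

The moment condition involves only the baseline. Under other feasible models, $\tau$ may be infinite with positive probability.

### 3.3 Sharpness

**Theorem 4.** *(a) Suppose $0<P_0(A)<1$ for some set $A$. Let $k\ge1$ be an integer, and let $\tau$ be any finite function of $U$ with $E_0\tau^{k/2}=\infty$. Then for some bounded cost, $V$ has no expansion of order $k$, even as $z\downarrow0$. If $E_0\tau^{1/2}<\infty$, this cost can be chosen to satisfy Assumption 2.*

*(b) There is a model with $h$ bounded, $\sigma>0$ and $E_0e^{\theta\tau}<\infty$ for some $\theta>0$, in which $\sum_j\zeta_jz^j$ has radius of convergence zero.*

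*(c) For each $\gamma\in(0,1)$ there is a model with $\tau=3$, $h$ bounded and $\sigma=0$, in which $V(z)-V(0)\asymp z^{3+\gamma}$ as $z\downarrow0$.*

Thus $E_0\tau^{k/2}<\infty$ is the necessary and sufficient condition on the law of the horizon for an expansion of order $k$ to hold in all bounded non-degenerate models.

### 3.4 Discussions

1. For bounded costs, the expansion of [11] with error $O(\eta^{3/2})$ holds for every stopping time with $E_0\tau^{3/2}<\infty$. The second moment assumed there gives two further terms.

2. The single baseline condition $E_0e^{\theta(|h|+\tau)}<\infty$ implies all hypotheses of Theorem 2 other than Assumption 2. It also gives expansions of every order for the regenerative steady-state mean $E_Lh/E_L\tau$, provided that $h-\tau E_0h/E_0\tau$ has a nonzero influence function. See Section 7.2.

3. Theorem 2 allows $P_0(\tau=\infty)>0$. Let $\tau$ be the time at which a random walk first exceeds a given level, and suppose $E_0e^{\gamma X_1}<1$ for some $\gamma>0$. Then $P_0(\tau=n)$ decays exponentially by Chernoff's bound. The infinite horizon ruin probability, with $h=1\{\tau<\infty\}$, is therefore covered when $\sigma>0$.

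4. We do not treat unbounded costs combined with polynomially tailed horizons, or divergences other than KL.

## 4. Connections to Past Literature

The closest work is [11], from which we take the formulation and the description of the optimizer by a fixed point equation. He and Lam [9] reach third order for smooth $\phi$-divergences around an empirical baseline. They assume a uniform von Mises expansion of the objective, and verify it for fixed horizons under the domination hypothesis of [11]. First order expansions also appear in [6, 7], and algorithms for the i.i.d. problem in [8]. Birrell, Katsoulakis and Rey-Bellet [3] give bounds for stopped quantities through the relative entropy on $\mathcal F_\tau$, and our inequality (10) is of that kind. For Wasserstein balls, see [1] for first order and [14] for higher orders.

A second line of work concerns simulating one coin from another. Nacu and Peres [12] and Holtz, Nazarov and Peres [10] relate the smoothness of a stopped expectation, as a function of a Bernoulli parameter, to tail bounds on the stopping time that hold across the parameter range. We borrow their upper and lower truncations and the dyadic summation, which goes back to S. Bernstein. The exponent $s/2$ is already present in [10]. Our setting adds an infinite-dimensional optimization, and Theorem 3 uses a moment at one distribution only. For a coin, exponential tails imply analyticity [12]. Theorem 4(b) shows that this fails for $V$. Its proof uses polynomial dependence on a parameter in the manner of Pérez-Marco [13].

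## 5. Mathematical Developments for Finite Horizon Problems

We solve the optimality equation for complex $z$ and then show that the solution is globally optimal for real $z$. We keep track of the dependence on the horizon $N$, so that Section 6 can let $N\to\infty$. The auxiliary results are proved in Section 7. The constants $C,c>0$ may change from line to line and never depend on $N$, $L$, $w$ or $z$.

### 5.1 The Fixed Point Equation in the Complex Domain

Let $\mathcal E$ and $\mathcal Y$ be the complex spaces of functions of one input with norms
$$\|w\|_e=\inf\{a>0:E_0e^{|w|/a}\le2\},\qquad \|v\|_*=\sup\{E_0|vw|:\|w\|_e\le1\}.$$
These are the Orlicz spaces $\exp L$ and $L\log L$. Bounded functions are dense in $\mathcal Y$, and $\mathcal E$ is the dual of $\mathcal Y$ up to equivalence of norms [2, Ch. 4]. For $1<p<\infty$ we have $\|w\|_p\le C_p\|w\|_e$ and $\|v\|_*\le C_p\|v\|_p$.

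Let $\mathcal B$ be either $\mathcal E$ or $L^\infty(P_0)$, with norm $\|\cdot\|$. Put
$$L_w=\frac{e^w}{E_0e^w},\qquad d(w)=E_0[L_ww]-\log E_0e^w,$$
$$\operatorname{Cov}_w(a,b)=E_0[L_wab]-E_0[L_wa]\,E_0[L_wb].$$
Since $\|w^j\|_2\le\sqrt2\,j!\,(2\|w\|_e)^j$, there is an absolute $r_0\le1$ such that $L_w\in L^2$ and $d(w)$ are bounded and holomorphic on $\|w\|<r_0$. On this ball,
$$d'(w)a=\operatorname{Cov}_w(w,a),\qquad d(w)=\tfrac12\operatorname{Var}_0w+\tfrac13\kappa_3(w)+O(\|w\|^4),\tag{4}$$
where $\kappa_3$ is the third cumulant. Write $H(L,L')=E_0[L\log(L/L')]$. For real $w$ we have $d(w)=D(L_w)$ and
$$H(L,L_w)=D(L)-D(L_w)-E_0[w(L-L_w)].\tag{5}$$

Consider holomorphic maps $f$ and $G$ from $\{\|w\|<r\}$, with $r\le r_0$, to $\mathbb C$ and $\mathcal B$ respectively. Call the pair $(f,G)$ *$(r,K)$-regular* if both maps are real for real $w$, if $\|G\|\le K$, and if $f'(w)a=\operatorname{Cov}_w(G(w),a)$. The last identity holds whenever $f(w)$ is a functional evaluated at $L_w$ and $G(w)$ is its gradient there.

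**Proposition 1.** *Let $(f,G)$ be $(r,K)$-regular, with $\sigma_*^2:=\operatorname{Var}_0G(0)\ge\sigma_0^2>0$. Put $\rho=cr(\sigma_0/K)^3$ for a small absolute $c$.*

*(a) There are holomorphic $\beta(z)$ and $w(z)$ on $|z|<\rho$ with*
$$w=\beta G(w),\qquad d(w)=z^2,\qquad |\beta|\le2|z|/\sigma_0\le r/(4K).$$
*For this $\beta$, the first equation has no other solution with $\|w\|\le r/2$. For real $z$, both $\beta$ and $w$ are real, and $\beta$ has the sign of $z$. The function $\Phi(z)=f(w(z))$ satisfies $\beta\Phi'=2z$ and*
$$\Phi(z)=f(0)+\sqrt2\sigma_*z+\frac{\frac13\kappa_3(G(0))+\operatorname{Cov}_0(G(0),G'(0)G(0))}{\sigma_*^2}\,z^2+\cdots.\tag{6}$$

*(b) Let $(\tilde f,\tilde G)$ also be $(r,K)$-regular, and let every convex combination of $G(0)$ and $\tilde G(0)$ have variance at least $\sigma_0^2$. Then for $|z|<\rho$,*
$$|\tilde\Phi(z)-\Phi(z)|\le\sup\{|\tilde f(w)-f(w)|:\|w\|\le2K|z|/\sigma_0\}.$$

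All Taylor coefficients of $\Phi$ can be computed by solving the equations in (a) as formal power series.

### 5.2 Regularity and Global Optimality

Define $F_N(L)=E_0[hZ_\tau;\tau\le N]$ for complex $L\in\mathcal Y$.

**Lemma 1.** *Let Assumption 1 hold, and put $r_N=\min\{\eta_0/3,1/2\}/N$. Then*
$$E_0\Big[|h|\prod_{t\le\tau}(1+v(X_t));\ \tau\le N\Big]\le3M\qquad\text{if }v\ge0,\ \|v\|_*\le r_N.\tag{7}$$
*Moreover, $F_N$ is a continuous polynomial on $\mathcal Y$, with $\|F_N'\|\le CN$ and $\|F_N''\|\le CN^2$ on $\|L-1\|_*\le r_N/2$.*

Let $f_N(w)=F_N(L_w)$, and let $G_N(w)\in\mathcal E$ represent $F_N'(L_w)$. Since $\|L_w-1\|_*\le C\|w\|_e$, this pair is $(c/N,K)$-regular with $K=CN$. Put $g_N=G_N(0)-E_0G_N(0)$. The covariance in (6) then equals $F_N''(1)[g_N,g_N]$.

Suppose $\|g_N\|_2\ge\sigma_0:=\sigma/2>0$. Proposition 1 gives $\beta$, $w$ and $\Phi_N$ on $|z|<\rho_N:=cN^{-4}$. For small $c$ we have $2K|z|/\sigma_0\le N^{-2}$ on this disc.

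**Lemma 2.** *If this $c$ is small enough, then for real $0<|z|<\rho_N$ and all $L\in B(z^2)$,*
$$\operatorname{sgn}(z)\big(F_N(L)-\Phi_N(z)\big)\le-\frac{H(L,L_{w(z)})}{2|\beta(z)|}.$$

**Proof of Theorem 1(a).** Take $N=T$, so that $F_N=F$ and $g_N=g$. The density $L_{w(z)}$ is feasible and has value $\Phi_N(z)$. By Lemma 2 it is the unique optimizer. Hence $V=\Phi_N$ near $0$, and (6) gives (2). ∎

## 6. Extension to Random Time Horizon Problems

The passage from truncated to untruncated problems rests on the following lemma.

**Lemma 3.** *Let $N$ range over all large powers of two, and let $\rho_N=cN^{-\gamma}$ with $\gamma>0$. Let $\Phi_N$ be holomorphic on $|z|<\rho_N$. Suppose that $\sum_Na_N\rho_N^{-s}<\infty$, that $|\Phi_{2N}-\Phi_N|\le a_N$ on $|z|<\rho_{2N}$, and that $|V-\Phi_N|\le a_N$ for real $0<|z|<\rho_N$. Then $V$ has an expansion of order $s$, whose coefficients are the limits of those of $\Phi_N$.*

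### 6.1 Exponentially Light Horizons

Assume the hypotheses of Theorem 2 and put $\delta=\theta/4$. The difficulty is that $F_N$ need not converge to $F$ uniformly on any ball. We control the error by the entropy that $L$ spends on large likelihood ratios,
$$\Lambda(L)=E_0[L\log L;\ \log L>\delta].$$

**Lemma 4.** *There is $\eta_1>0$ such that, for $L\in B(\eta_1)$ and $N\ge1/\delta$,*
$$E_L[|h|;\tau>N]\le C\big(\Lambda(L)+e^{-\delta N}\big).$$

**Lemma 5.** *(a) $g_N\to g$ in $L^3$, and $F_N''(1)[g_N,g_N]\to\nu$.*

*(b) For large $N$ and $\|w\|_e\le N^{-2}$, we have $|f_{2N}(w)-f_N(w)|\le Ce^{-\delta N}$.*

*(c) If in addition $w$ is real, then $\Lambda(L)\le CH(L,L_w)+Ce^{-\delta N}$ for every density $L$.*

**Proof of Theorem 2.** By Lemma 5(a), the variance conditions of Proposition 1 hold for large $N$. Proposition 1(b) and Lemma 5(b) give $|\Phi_{2N}-\Phi_N|\le Ce^{-\delta N}$ on $|z|<\rho_{2N}$.

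Let $0<|z|<\rho_N$ be real and let $L\in B(z^2)$. Lemmas 4 and 5(c) give
$$|F(L)-F_N(L)|\le CH(L,L_{w(z)})+Ce^{-\delta N}.$$
Since $|\beta|\le CN^{-4}$, the negative term in Lemma 2 absorbs the first term on the right for large $N$. Thus $\operatorname{sgn}(z)(F(L)-\Phi_N(z))\le Ce^{-\delta N}$. The feasible choice $L=L_{w(z)}$ has $|F(L)-\Phi_N(z)|\le Ce^{-\delta N}$. Therefore $|V(z)-\Phi_N(z)|\le Ce^{-\delta N}$.

Lemma 3 now applies for every $s$. Formula (2) follows from (6) and Lemma 5(a). ∎

### 6.2 Bounded Costs

Normalize so that $|h|\le1$. Put $\tau_N=\tau\wedge N$ and
$$h_N^\epsilon=h1\{\tau\le N\}+\epsilon1\{\tau>N\},\qquad \epsilon\in\{-1,0,1\},$$
so that $h_N^{-1}\le h\le h_N^1$. For complex $L$ with $E_0L=1$, let $F_N^\epsilon(L)=E_0[h_N^\epsilon Z_N]=E_0[h_N^\epsilon Z_{\tau_N}]$. Its derivative in a centered direction $v$ is $E_0[G^Lv]$, where
$$G^L(x)=\sum_{t\le N}E_0\Big[h_N^\epsilon1\{\tau\ge t\}\prod_{j\le N,\,j\ne t}L(X_j)\ \Big|\ X_t=x\Big].$$
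The indicator may be inserted because $h_N^\epsilon1\{\tau<t\}$ is $\mathcal F_{t-1}$-measurable. Let $g_N^\epsilon$ be the centered version of $G^L$ at $L=1$.

**Lemma 6.** *(a) $\|G^L\|_\infty\le(E_0|L|)^NE_0[|Z_{\tau_N}|\tau_N]$.*

*(b) If $L\in B(1/(2N))$, then $\|G^L\|_\infty\le E_L\tau_N\le4E_0\tau_N$.*

*(c) If $L$ is complex, $E_0L=1$ and $\|L-1\|_\infty\le N^{-1/2}$, then $(E_0|L|)^N\le\sqrt e$, and $E_0[|Z_{\tau_N}|\tau_N^p]\le C_pE_0\tau_N^p$ for every $p\ge1$.*

*(d) If $E_0\tau^{1/2}<\infty$, the series for $g$ converges in $L^2$, and*
$$\|g_N^\epsilon-g\|_2\le CE_0[\tau^{1/2};\tau>N]+2N^{-1/2}E_0\tau_N.$$

Now let $E_0\tau<\infty$ and $\sigma>0$, and take $\mathcal B=L^\infty$. By (a) and (c), the pair $(F_N^\epsilon(L_w),G^{L_w})$ is $(cN^{-1/2},K)$-regular, with $K\ge4E_0\tau$ *independent of $N$*. By (d), for large $N$ Proposition 1 applies with $\sigma_0=\sigma/2$. It gives functions $\Phi_N^\epsilon$ on $|z|<\rho_N:=cN^{-1/2}$.

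**Lemma 7.** *For real $0<|z|<\rho_N$, the value of (1) for the cost $h_N^\epsilon$ is $\Phi_N^\epsilon(z)$, and it is attained at $L_{w(z)}$.*

**Proof of Theorem 3 for $s\ge2$.** Any two of the costs $h_N^\epsilon$ and $h_{2N}^{\epsilon'}$ differ by at most $2\cdot1\{\tau>N\}$. For $L$ as in Lemma 6(c),
$$2E_0[|Z_{2N}|;\tau>N]\le2\sqrt e\,E_0[|Z_N|;\tau>N]\le CE_0(\tau_N/N)^s=:a_N.\tag{8}$$
By Proposition 1(b), $|\Phi_{2N}^0-\Phi_N^0|\le a_N$ on $|z|<\rho_{2N}$, and $|\Phi_N^{\pm1}-\Phi_N^0|\le a_N$ on $|z|<\rho_N$.

Let $0<z<\rho_N$. Lemma 7 and $h\le h_N^1$ give $V(z)\le\Phi_N^1(z)$. Evaluating $F$ at the optimizer for $h_N^1$ and using (8) gives $V(z)\ge\Phi_N^1(z)-a_N$. For $z<0$ we argue in the same way with $h_N^{-1}$. Hence $|V-\Phi_N^0|\le2a_N$ for real $0<|z|<\rho_N$. Summing over powers of two,
$$\sum_Na_N\rho_N^{-s}\le CE_0\sum_NN^{s/2}\min\{1,\tau/N\}^s\le CE_0\tau^{s/2}<\infty.$$
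Lemma 3 gives the expansion.

It remains to identify the coefficients. The functions $g_N^0$ are uniformly bounded and converge to $g$ in $L^2$, hence in $L^3$. By Wald's identities, $\sum_{t\le\tau_N}g_N^0(X_t)\to\sum_{t\le\tau}g(X_t)$ in $L^2$, and the corresponding sums of squares converge in $L^1$. Therefore $(F_N^0)''(1)[g_N^0,g_N^0]\to\nu$, and (6) gives (2). ∎

## 7. Proofs

We use three known inequalities.

- The weighted Pinsker inequality [4, Theorem 2.1] states that, for densities $L,L'$ and $\psi\ge0$, with $H=H(L,L')$,
$$E_0[\psi|L-L'|]\le\big(\tfrac32+\log E_0[L'e^{2\psi}]\big)\big(\sqrt H+H/2\big).$$
Taking $\psi=|w|/4$ with $\|w\|_e\le1$ and applying Cauchy–Schwarz gives
$$\|L-L'\|_*\le C(\sqrt H+H)\qquad\text{if }\|L'\|_2\le2.\tag{9}$$
- For bounded $\mathcal F_{\tau_N}$-measurable $\xi$, Jensen's inequality and Wald's identity give
$$E_L\xi\le E_L\log Z_{\tau_N}+\log E_0e^\xi=D(L)E_L\tau_N+\log E_0e^\xi.\tag{10}$$
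- Let $R$ be a square integrable martingale with $R_0=0$, quadratic variation $[R]$ and predictable variation $\langle R\rangle$. The Burkholder–Gundy inequalities [5] state that
$$E|R_n|^{2p}\le C_pE[R]_n^p\quad(p\ge1),\qquad E|R_n|\le CE\langle R\rangle_n^{1/2}.\tag{11}$$

We also write $\varphi(x)=x\log x-x+1$, so that $D(L)=E_0\varphi(L)$, and $S_n=\sum_{t\le n}u(X_t)$.

### 7.1 Proofs for Finite Horizons

**Proof of Proposition 1.** (a) Cauchy's estimate gives $\|G'\|\le2K/r$ on $\|w\|\le r/2$. For $|\beta|\le r/(4K)$, the map $\beta G$ is therefore a $\frac12$-contraction of that ball. Its fixed point $w_\beta$ is holomorphic in $\beta$, being a uniform limit of iterates. It satisfies $\|w_\beta-\beta G(0)\|\le2|\beta|^2K^2/r$. By (4),
$$d(w_\beta)=\tfrac12\sigma_*^2\beta^2q(\beta),\qquad |q(\beta)-1|\le C|\beta|K^3/(r\sigma_0^2).$$
Choose $b=c'r\sigma_0^2/K^3$ with $c'$ so small that $|q-1|\le\frac12$ on $|\beta|\le b$. Since $\sigma_0\le CK$, we may also assume $b<r/(4K)$.

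On this disc $|\sqrt q-1|<0.3$. By Rouché's theorem, for $|z|<\sigma_0b/4$ the equation $\sigma_*\beta\sqrt{q(\beta)/2}=z$ has exactly one root in $|\beta|<b$, and the root is simple. It is holomorphic in $z$ and satisfies $|\beta|\le2|z|/\sigma_*$. For real $z$ it is real, by uniqueness, and has the sign of $z$.

Regularity and (4) give $\beta f'(w)=d'(w)$ at $w=w(z)$. Hence $\beta\Phi'=2z$, that is, $\Phi'=\sigma_*\sqrt{2q(\beta)}$. Inserting $w_\beta=\beta G(0)+\beta^2G'(0)G(0)+\cdots$ into (4) gives the linear term of $q$, and with it (6).

(b) Apply (a) to the pairs $(1-\lambda)(f,G)+\lambda(\tilde f,\tilde G)$ for $0\le\lambda\le1$, with $z\ne0$ fixed. The solution $w_\lambda$ is differentiable in $\lambda$ by the implicit function theorem. Since $d(w_\lambda)$ is constant,
$$\beta_\lambda f_\lambda'(w_\lambda)\dot w_\lambda=d'(w_\lambda)\dot w_\lambda=0.$$
As $\beta_\lambda\ne0$, we get $\frac{d}{d\lambda}f_\lambda(w_\lambda)=(\tilde f-f)(w_\lambda)$. Integrate over $\lambda$. The case $z=0$ is immediate. ∎

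**Proof of Lemma 1.** We may assume $E_0v>0$. The functions $\log2$ and $\log(1+v/E_0v)$ have $\mathcal E$-norm at most one. Hence $E_0v\le\|v\|_*/\log2\le1$ and $E_0[v\log(1+v)]\le\|v\|_*$. The density $L=(1+v)/(1+E_0v)$ thus satisfies
$$D(L)\le E_0[(1+v)\log(1+v)]\le3\|v\|_*\le\eta_0.$$
So the left side of (7) is at most $(1+E_0v)^NM\le3M$.

Taking $v$ to be a small multiple of $\sum_t|v_t|$ shows that each multilinear form $E_0[h\prod_{t\le n}v_t(X_t);\tau=n]$ is bounded on $\mathcal Y^n$. Taking $v=|L-1|$ shows that $|F_N|\le3M$ on $\|L-1\|_*\le r_N$. Cauchy's estimates give the derivative bounds. ∎

**Proof of Lemma 2.** Write $L^*=L_{w(z)}$ and $H=H(L,L^*)$. For small $c$ we have $\|L^*\|_2\le2$, and by (9) both $L$ and $L^*$ lie within $C|z|\le r_N/2$ of $1$ in $\mathcal Y$. Since $D(L)\le z^2=D(L^*)$, identity (5) gives
$$\beta F_N'(L^*)(L-L^*)=E_0[w(L-L^*)]\le-H.$$
In particular $H\le\|w\|_e\|L-L^*\|_*\le1$, so (9) gives $\|L-L^*\|_*^2\le CH$. By Taylor's formula and Lemma 1,
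$$\operatorname{sgn}(z)\big(F_N(L)-F_N(L^*)\big)\le-H/|\beta|+CN^2H.$$
Finally, $|\beta|\le2\rho_N/\sigma_0\le1/(2CN^2)$ for small $c$. ∎

**Proof of Theorem 1(b).** By Lemma 1, the $Q_i$ are continuous homogeneous polynomials on $\mathcal Y$, and $F(1+u)=E_0h+\sum_{i\le T}Q_i(u)$. By density, $Q_i$ vanishes on all centered elements of $\mathcal Y$ for $i<j$. Hence (9) gives $F(L)=E_0h+Q_j(L-1)+O(z^{j+1})$, uniformly on $B(z^2)$.

For the lower bound, let $u$ be bounded and centered with $\|u\|_2<1$. Then $1+\sqrt2zu\in B(z^2)$ for small $z$.

For the upper bound, fix $\varepsilon>0$. Put $v=(L-1-\varepsilon)^+$ and $u=L-1-v+E_0v$. Since $\varphi''\ge1/(1+\varepsilon)$ on $(0,1+\varepsilon]$, we have $\|u\|_2^2\le2(1+\varepsilon)z^2$. Also $E_0[v+v\log^+v]\le C_\varepsilon z^2$. Young's inequality $v|w|\le v\log(v/z^2)+z^2e^{|w|}$ then gives $\|v\|_*=O(z^2\log(1/z))$. So $Q_j(L-1)=Q_j(u)+o(z^j)$ uniformly in $L$. Let $z\downarrow0$, and then $\varepsilon\downarrow0$. ∎

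### 7.2 Proofs for Exponentially Light Horizons

**Proof of Lemma 3.** Let $k=\lfloor s\rfloor$, and let $T_N$ be the Taylor polynomial of degree $k$ of $\Delta_N=\Phi_{2N}-\Phi_N$. Its $j$-th coefficient has modulus at most $a_N\rho_{2N}^{-j}$. So the coefficients of $\Phi_N$ converge up to order $k$.

Let $N(z)$ be the largest $N$ with $2|z|\le\rho_N$. Then $|V(z)-\Phi_{N(z)}(z)|\le a_{N(z)}=o(|z|^s)$. Moreover,
$$|\Delta_N(z)-T_N(z)|\le2a_N(|z|/\rho_{2N})^{k+1}\quad\text{for }N<N(z),$$
$$|T_N(z)|\le Ca_N(|z|/\rho_{2N})^s\quad\text{for }N\ge N(z).$$
After division by $|z|^s$, the $N$-th of these errors is at most $Ca_N\rho_N^{-s}$, and it tends to zero as $z\to0$ for fixed $N$. By dominated convergence their sum is $o(|z|^s)$. The first $\Phi_N$ in the sequence has Taylor remainder $O(|z|^{k+1})$, and the claim follows by telescoping. ∎

**Proof of Lemma 4.** We show that long paths with a large likelihood ratio are much more probable under certain other models in $B(\eta_0)$, to which Assumption 1 applies.

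*Step 1: Decomposition.* Put $\ell=(\log L)1\{\log L>\delta\}$ and $\Sigma=\sum_{t\le\tau}\ell(X_t)$. By Pinsker's inequality,
$$\Lambda=E_L\ell\le E_L\log^+L\le\eta_1+\sqrt{\eta_1}.$$
On $\{N<\tau<\infty,\ \Sigma\le\delta\tau\}$ we have $Z_\tau\le e^{\theta\tau/2}$, so this event contributes at most $Ce^{-\theta N/2}$. The rest of $\{N<\tau<\infty\}$ is covered by the events
$$A_n=\{\tau\le n/\delta,\ n/2<\Sigma\le n\},$$
where $n>\delta N$ runs over powers of two. For each such $n$, put
$$\psi=\frac{\ell}{n}1\{\ell\le n\},\qquad k_n=nE_L\psi^2+e^{-n},\qquad \lambda^2=\varepsilon/k_n,$$
with a small constant $\varepsilon\le\min\{1,\delta\}$. Summing geometric series gives
$$\sum_nk_n\le2\Lambda+2e^{-\delta N}.\tag{12}$$

*Step 2: Two feasible models.* Define
$$a_1=\lambda\psi1\{\lambda\psi\le1\},\qquad a_2=\lambda^2\psi^21\{\lambda\psi>1\},\qquad q_i=\frac{1+a_i}{1+E_La_i}.$$
Each $Lq_i$ is a density, and
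$$D(Lq_i)\le E_L\log^+L+E_L[a_i\ell]+E_L[(1+a_i)\log(1+a_i)].$$
For $i=1$, the last two terms are at most $\Lambda$ and $2E_La_1\le2\sqrt\varepsilon$. For $i=2$, we have $E_La_2\le\varepsilon/n$, and wherever $a_2>0$ we have $\ell\le n$ and $1<a_2\le e^n$. So these terms are at most $\varepsilon$ and $4\varepsilon$. Choose $\varepsilon$ and $\eta_1$ so small that both densities lie in $B(\eta_0)$ and $\Lambda\le\delta/25$.

*Step 3: Gain in likelihood.* On $A_n$ we have $\sum_{t\le\tau}\lambda\psi(X_t)>\lambda/2$.

Suppose first that $\sum_{t\le\tau}a_1(X_t)\ge\lambda/4$. Using $E_La_1\le\lambda\Lambda/n$, we get
$$\prod_{t\le\tau}q_1(X_t)\ge\exp\Big(\frac{\lambda\log2}{4}-\frac{\lambda\Lambda}{\delta}\Big)\ge e^{\lambda/8}\ge\frac{\lambda^2}{128}.$$
Otherwise, the numbers $x_t=\lambda\psi(X_t)$ that exceed $1$ have sum at least $\lambda/4$. For such numbers,
$$\prod(1+x_t^2)\ge\sum x_t^2+\sum_{t<t'}x_t^2x_{t'}^2\ge\tfrac12\Big(\sum x_t\Big)^2.$$
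Hence $\prod_{t\le\tau}q_2(X_t)\ge e^{-\varepsilon/\delta}\lambda^2/32\ge\lambda^2/128$.

Combining the two cases,
$$E_L[|h|;A_n]\le128\lambda^{-2}\big(E_{Lq_1}|h|+E_{Lq_2}|h|\big)\le256Mk_n/\varepsilon.$$
Sum over $n$ and use (12). ∎

**Proof of Lemma 5.** (a) For $j=1,2$, let
$$b_n(u_1,\ldots,u_j)=E_0\Big[|h|\sum\prod_{i\le j}|u_i(X_{t_i})|;\ \tau=n\Big],$$
where the sum is over distinct $t_i\le n$. By (7), $b_n\le Cn^2\prod\|u_i\|_*$. By the exponential moment, $b_n\le Cn^2e^{-\theta n}\prod\|u_i\|_\infty$.

If $\|u_i\|_2\le1$, split $u_i$ according to whether $|u_i|>e^{\theta n/4}$. The large part has $L^{3/2}$-norm at most $e^{-\theta n/12}$. The two bounds therefore give
$$b_n\le Cn^2e^{-\theta n/12}\prod\|u_i\|_2.$$
Thus $F_N'(1)$ and $F_N''(1)$ converge exponentially fast as forms on $L^2$. Since $\|g_N\|_4\le CN$, interpolation applied to $g_{N+1}-g_N$ shows that $g_N$ converges in $L^3$.

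The $t$-th term of the series for $g$ has $L^1$-norm at most $2E_0[|h|;\tau\ge t]$, which is summable. For bounded centered $u$ we have $E_0[gu]=E_0[hS_\tau]=\lim E_0[g_Nu]$. This identifies the limit as $g$, and (a) follows.

(b) For large $N$,
$$|E_0e^w|\ge e^{-\delta/4},\qquad E_0[e^{4|w|};|w|>\delta/4]\le2e^{-(N^2-4)\delta/4}.\tag{13}$$
So $|L_w|\le e^{\delta/2}(1+v)$, where $v=e^{|w|}1\{|w|>\delta/4\}$ has $\|v\|_*\le Ce^{-cN^2}$. The function
$$\Psi(\lambda)=E_0\Big[|h|\prod_{t\le\tau}(1+\lambda v(X_t));\ N<\tau\le2N\Big]$$
is convex on $[0,\infty)$. We have $\Psi(0)\le Ce^{-\theta N}$, and by (7), $\Psi(\lambda)\le3M$ whenever $\lambda\|v\|_*\le r_{2N}$. Therefore
$$|f_{2N}(w)-f_N(w)|\le e^{\delta N}\Psi(1)\le e^{\delta N}\big(Ce^{-\theta N}+3M\|v\|_*/r_{2N}\big)\le Ce^{-\delta N}.$$

(c) We have $H(L,L_w)=E_0[L_w\varphi(L/L_w)]$, with a nonnegative integrand. Work on $\{\log L>\delta\}$.

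Where $L\ge L_w^2$, the quantity $y=\log(L/L_w)$ satisfies $y\ge\frac12\log L\ge\delta/2$. There the integrand $L(y-1+e^{-y})$ is at least $cL\log L$.

Elsewhere $L\log L\le L_w^4$ and $\log L_w>\delta/2$, which forces $|w|>\delta/4$. By (13), this part contributes at most $Ce^{-\delta N}$ to $\Lambda(L)$. ∎

**Proof of discussion point 2.** Apply (10) with $\xi=\theta(\tau_N+(|h|\wedge N)1\{\tau\le N\})$ and $D(L)\le\theta/2$, and let $N\to\infty$. This bounds $E_L[\tau+|h|]$ on $B(\theta/2)$. So both $h$ and $\tau$ satisfy the integrability hypotheses of Theorem 2.

For the steady-state mean, replace $F_N$ by the quotient of the truncated functionals for these two costs. For large $N$, Lemma 1 shows that the denominator has modulus at least $1/2$ on a ball $\|L-1\|_*\le c/N$. The quotient is bounded and holomorphic there, so it has the same derivative bounds. It also inherits the convergence of the gradients at $1$, Lemma 5(b), and the bound on $|F-F_N|$ over $B(z^2)$. The proofs of Lemma 2 and of the existence of the expansions in Theorem 2 use nothing else. ∎

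### 7.3 Proofs for Bounded Costs

**Proof of Lemma 6.** (a) The $t$-th term of $G^L$ has modulus at most $(E_0|L|)^{N-t}E_0[|Z_{t-1}|;\tau\ge t]$. Since $|Z|$ is a submartingale, the last expectation is at most $E_0[|Z_{\tau_N}|;\tau_N\ge t]$. Sum over $t$.

(b) The first inequality is (a). For the second, take $\xi=\tau_N/N$ in (10) and use $e^x\le1+2x$ on $[0,1]$.

(c) We have $E_0|L|^2\le1+1/N$, which gives the first claim. Let $\alpha$ be the first time that $|Z_n|>2$, so that $|Z_\alpha|\le4$. Up to time $\alpha$, the increments of $Z$ have modulus at most $2N^{-1/2}$. By (11),
$$P_0(\alpha\le\tau_N)\le E_0|Z_{\alpha\wedge\tau_N}-1|^{2p}\le C_pE_0(\tau_N/N)^p.$$
Conditioning at time $\alpha$ gives $E_0[|Z_{\tau_N}|;\alpha\le\tau_N]\le4\sqrt e\,P_0(\alpha\le\tau_N)$. Hence
$$E_0[|Z_{\tau_N}|\tau_N^p]\le2E_0\tau_N^p+4\sqrt e\,N^pP_0(\alpha\le\tau_N)\le C_pE_0\tau_N^p.$$

(d) Let $u$ be centered with $\|u\|_2\le1$. The $N$-th partial sum of the series for $g$ has inner product $E_0[hS_{\tau_N}]$ with $u$. By (11) and Fatou's lemma,
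$$E_0|S_\tau-S_{\tau_N}|\le CE_0[\tau^{1/2};\tau>N].$$
So the series converges in $L^2$, and $E_0[gu]=E_0[hS_\tau]$. Also $E_0[g_N^\epsilon u]=E_0[h_N^\epsilon S_{\tau_N}]$, and
$$E_0|(h-h_N^\epsilon)S_{\tau_N}|\le2\big(P_0(\tau>N)E_0\tau_N\big)^{1/2}\le2N^{-1/2}E_0\tau_N.\qquad∎$$

**Proof of Lemma 7.** Write $\beta=\beta(z)$, and maximize $J=\beta F_N^\epsilon-D$ over $B(1/(2N))$.

This set is convex, closed and uniformly integrable, hence weakly sequentially compact in $L^1$. The functional $D$ is weakly lower semicontinuous. If $L_i\to L$ weakly in this set, the products $L_i^{\otimes N}$ have bounded entropy and so are uniformly integrable. Their integrals over rectangles converge, so they converge weakly to $L^{\otimes N}$. Thus $F_N^\epsilon(L_i)\to F_N^\epsilon(L)$, and $J$ has a maximizer $L$.

Put $w=\beta G^L$. By Lemma 6(b), $\|w\|_\infty\le|\beta|K\le r/4$, where $r=cN^{-1/2}$. By (4),
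$$D(L_w)=\int_0^1t\operatorname{Cov}_{tw}(w,w)\,dt\le\tfrac12\|w\|_\infty^2\le\frac1{2N}.$$
Convexity of $D$ and identity (5) give
$$J(L+t(L_w-L))\ge J(L)+tH(L,L_w)+o(t),\qquad t\downarrow0.$$
Hence $L=L_w$. So $w$ solves the fixed point equation, and $w=w(z)$ by uniqueness.

Consequently $z^2=D(L)\le1/(2N)$. Every $L'\in B(z^2)$ then has $J(L')\le J(L)$ and $D(L')\le D(L)$. This gives $\beta F_N^\epsilon(L')\le\beta\Phi_N^\epsilon(z)$, and $\beta$ has the sign of $z$. ∎

**Proof of (3), and of Theorem 3 for $1\le s<2$.** Let $|h|\le1$ and $0<\eta=z^2\le1/16$. Put $N=\lfloor1/(8\eta)\rfloor$ and $b=E_0\tau_N/N$. We use $\epsilon=0$ and drop that superscript. All constants in this proof are absolute.

*Step 1: Truncation.* For $L\in B(\eta)$, Lemma 6(b) gives $|F(L)-F_N(L)|\le4b$. Put $\tilde L=(L\wedge2)+E_0(L-2)^+$ and $u=\tilde L-1$. Since $\varphi(x)\ge\frac14\min\{(x-1)^2,|x-1|\}$,
$$D(\tilde L)\le E_0u^2\le4\eta\le\frac1{2N},\qquad \|L-\tilde L\|_1\le\frac1N,\qquad \tilde L\le3.$$
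Applying Lemma 6(b) along the segment from $L$ to $\tilde L$ gives $|F_N(L)-F_N(\tilde L)|\le4b$. Also $\|g_N\|_\infty\le2Nb$, so $|E_0[g_N(L-\tilde L)]|\le2b$.

*Step 2: Linearization.* Form $Z$ from $\tilde L$, and let $\alpha$ be the first time it exceeds $2$. Then
$$P_0(\alpha\le\tau_N)\le E_0(Z_{\alpha\wedge\tau_N}-1)^2\le2b,\qquad E_0[Z_{\tau_N}^2;\alpha\le\tau_N]\le36e\,P_0(\alpha\le\tau_N).$$
So $E_0(Z_{\tau_N}-1)^2\le Cb$. The martingale $R_n=Z_n-1-S_n$ has increments $(Z_{n-1}-1)u(X_n)$. By (11), Cauchy–Schwarz and Doob's inequality,
$$E_0|R_{\tau_N}|\le CE_0\Big[(\tau_N/N)^{1/2}\max_{n\le\tau_N}|Z_n-1|\Big]\le Cb.$$
Now $F_N(\tilde L)-F_N(1)-E_0[g_Nu]=E_0[h_NR_{\tau_N}]$. Together with Step 1, this gives
$$|F(L)-E_0h-E_0[g_NL]|\le Cb\qquad\text{on }B(\eta).$$

*Step 3: The linear problem.* Put $a=\|g_N\|_2$, $m=\|g_N\|_\infty$ and $t=\sqrt{2\eta}$. We may assume $a>0$. For $0<\beta<3/m$, Jensen's inequality and Bernstein's bound give
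$$\beta E_0[g_NL]\le\eta+\log E_0e^{\beta g_N}\le\eta+\frac{\beta^2a^2}{2(1-\beta m/3)}.$$
Optimizing in $\beta$ yields $E_0[g_NL]\le at+m\eta/3$.

Conversely, take $L=1+\beta g_N$ with $\beta=t/(a+mt)$. Then $D(L)\le\beta^2a^2/(2(1-\beta m))\le\eta$ and $E_0[g_NL]\ge at-mt^2$. The same bounds hold for $-g_N$. Since $m\eta\le b$, we obtain
$$|V(z)-E_0h-\sqrt2\,az|\le Cb.$$

Lemma 6(d) lets us replace $a$ by $\sigma$, with total error at most $C(b+N^{-1/2}E_0[\tau^{1/2};\tau>N])$. As $N\asymp z^{-2}$, this is (3).

For $1\le s<2$, we have $\min\{z^2\tau,|z|\sqrt\tau\}\le|z|^s\tau^{s/2}$, and the left side is $o(|z|^s)$ pointwise. Dominated convergence finishes the proof. ∎

### 7.4 Proof of Theorem 4

**(a)** Let $u$ be $1_A$ standardized to mean zero and variance one. Consider the Banach space of bounded costs that depend only on $(\tau,u(X_1),\ldots,u(X_\tau))$, and put $f_h(a)=E_{1+au}h$. Let $e_k(n)$ be the $k$-th elementary symmetric polynomial in $u(X_1),\ldots,u(X_n)$.

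For small $a>0$, consider the linear functional
$$h\mapsto a^{-k}\sum_{j=0}^k(-1)^{k-j}\binom kjf_h(ja).\tag{14}$$
Its norm is the $L^1$-norm of the same difference quotient of $\prod_{t\le\tau}(1+au(X_t))$. By Fatou's lemma, the lower limit of these norms as $a\downarrow0$ is at least $k!\,E_0|e_k(\tau)|$.

We have $E_0e_k(n)^2=\binom nk$. Also $E_0e_k(n)^4\le Cn^{2k}$, because every index in a nonzero term must repeat. Hölder's inequality gives $E_0|e_k(n)|\ge cn^{k/2}$ for $n\ge k$, so $E_0|e_k(\tau)|=\infty$. By the uniform boundedness principle, (14) is unbounded as $a\downarrow0$ for some $h$. For this cost, $f_h$ has no one-sided expansion of order $k$.

Let $a(z)=\sqrt2z+\cdots$ be the analytic solution of $D(1+au)=z^2$.

If $E_0\tau^{1/2}=\infty$, use the construction with $k=1$, and choose the sign of $h$ so that (14) is unbounded above. Since $V(z)\ge f_h(a(z))$, there is not even an expansion of order one.

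If $E_0\tau^{1/2}<\infty$, apply Cauchy–Schwarz to the score, conditionally on $\tau$. This gives $|f_h'|\le C\sup|h|\,E_0\tau^{1/2}$ near $0$. Adding a large multiple of $u(X_1)$ to $h$ adds a linear function to $f_h$ and makes $f_h'>0$ near $0$. Then $E_0[gu]=f_h'(0)>0$, so $\sigma>0$. Replacing $L$ by its conditional expectation given $1_A$ preserves $F$ and does not increase $D$. Hence $V(z)=f_h(a(z))$ for small $z$, and this has no one-sided expansion of order $k$.

**(b)** Let $X=(Y,\xi)$ have independent coordinates under $P_0$. Here $\xi$ is a fair sign, $P_0(Y=0)=1-\lambda$, and $P_0(Y=y)=\lambda2^{-y}$ for $y\ge1$, with $\lambda\in(0,1)$ to be chosen. Put
$$\tau=4+2Y_1,\qquad h=\xi_1+\xi_2\xi_3\xi_4\,1\{Y_1\ge1,\ \xi_5+\cdots+\xi_\tau=0\}.$$
Then $g=\xi$, and $\tau$ has an exponential moment. With $m=E_L\xi$,
$$F(L)=m+\sum_{y\ge1}P_L(Y=y)f_y(m),\qquad f_y(m)=c_ym^3(1-m^2)^y,\qquad c_y=4^{-y}\binom{2y}y.$$

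For $\beta>0$, let
$$W(\beta)=\sup_L\{\beta F(L)-D(L)\}=\sup_{z\ge0}\{\beta V(z)-z^2\}.$$
Product laws minimize $D$ for given marginals. Optimizing over the law of $Y$ therefore gives
$$W(\beta)=\max_{|m|\le1}\{\beta m-I(m)+\log(1+\lambda\Gamma(\beta,m))\},\qquad \Gamma(\beta,m)=\sum_{y\ge1}2^{-y}\big(e^{\beta f_y(m)}-1\big),$$
where $I(0)=0$ and $I'=\operatorname{artanh}$.

Each derivative of $f_y$ is bounded on $[-1,1]$ by a polynomial in $y$. So $\Gamma$ and $\Gamma/\beta$ are smooth, and may be differentiated term by term. For small $\beta$ the objective is strictly concave in $m$. By the implicit function theorem, $W$ is a smooth function of $(\beta,\lambda\beta)$ near the origin. Its Taylor series in $\beta$ is thus $\sum_jp_j(\lambda)\beta^j$, with $p_j$ a polynomial of degree at most $j$.

Differentiating at $\lambda=0$ shows that $\sum_jp_j'(0)\beta^j$ is the Taylor series of $\Gamma(\beta,\tanh\beta)$. Substitute $\beta=ib$ in this series. Each summand in $y$ becomes a power series in $b$ with nonnegative coefficients. By Tonelli's theorem, for $0<b<\pi/2$ the total is
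$$\sum_{y\ge1}2^{-y}\Big(\exp\big\{c_y\,b\tan^3b\,(1+\tan^2b)^y\big\}-1\Big)=\infty,$$
since $c_y\ge1/(2y+1)$. So $|p_j'(0)|^{1/j}$ is unbounded.

Suppose that $\sum_jp_j(\lambda)\beta^j$ had a positive radius of convergence for every $\lambda\in(0,1)$. Baire's theorem would give an interval on which $|p_j|\le C^j$ for all $j\ge1$. The maximum on the unit disc of a polynomial of degree at most $j$ is at most $C'^j$ times its maximum on that interval (Bernstein's lemma). Then $|p_j'(0)|^{1/j}$ would be bounded, a contradiction. Fix $\lambda$ for which the series has radius zero.

Now suppose that $\sum\zeta_jz^j$ converged near $0$, with sum $\tilde V$. The supremum over $z$ that defines $W$ can be restricted to $z\le C\sqrt\beta$. Replacing $V$ by $\tilde V$ there changes it by $O(\beta^j)$ for every $j$, by Theorem 2. The modified supremum is analytic at $\beta=0$ by the implicit function theorem. So the Taylor series of $W$ would converge, contrary to the choice of $\lambda$.

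**(c)** Let $X=(\xi^{(i)})_{i\ge1}$ be a sequence of independent fair signs, and put
$$h=\sum_{i\ge1}2^{-\gamma i}\xi_1^{(i)}\xi_2^{(i)}\big(\xi_3^{(i)}-2^{-i}\big).$$
Then $g=0$, and with $m_i=E_L\xi^{(i)}$ we have $F(L)=\sum_i2^{-\gamma i}m_i^2(m_i-2^{-i})$.

On $B(z^2)$, Pinsker's inequality gives $|m_i|\le\sqrt2z$. Only indices with $2^{-i}<\sqrt2z$ contribute positively, so $V(z)\le Cz^{3+\gamma}$. Conversely, choose $i$ with $z/4<2^{-i}\le z/2$ and take $L=1+z\xi^{(i)}$. Then $D(L)\le z^2$ and $F(L)\ge cz^{3+\gamma}$. ∎
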